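# A short proof that flat tori have a universal triangulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazarus and Tallerie proved that a single triangulation with 2434 triangles realizes every flat torus as an embedded polyhedron in $\mathbb R^3$, and that each flat torus has a realization with at most 270 triangles. We prove both statements with one construction, which has 240 triangles. The proof is self-contained and needs no computer. It uses only trigonometry, convexity and the intermediate value theorem.

## 1. Introduction

A *flat torus* is a quotient $\mathbb C/\Lambda$, where $\Lambda$ is a lattice. Let $\mathcal T$ be a simplicial complex homeomorphic to the torus. We say that $\mathcal T$ *realizes* $\mathbb C/\Lambda$ if there is an injective map $\mathcal T\to\mathbb R^3$, affine on each triangle, whose image with its path metric is isometric to $\mathbb C/\Lambda$. As in [LT], adjacent triangles may be coplanar. We call $\mathcal T$ *universal* if it realizes every flat torus.

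### Previous results

Burago and Zalgaller [BZ] showed that every flat torus is realized by some triangulation. Zalgaller [Z] gave a simpler construction for long tori. Tsuboi [T] and Arnoux, Lelièvre and Málaga [ALM] gave explicit realizations of all flat tori by *diplotori*, with a modification in the rectangular case. A diplotorus is a union of two twisted prisms, a construction attributed in [DLST] to Brehm (1978). These realizations use infinitely many triangulations.

Universal triangulations were obtained in two papers.

* **Lazarus and Tallerie** [LT, Theorem 1] constructed a universal triangulation with 2434 triangles, and showed that each flat torus has a realization with at most 270 triangles. They treat long tori by a quantitative version of Zalgaller's bends and helical twists. They cover the remaining moduli by three families of diplotori, which requires an appendix of numerical estimates. They then overlay the resulting triangulations.

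* **Doyle, Lander, Schwartz and Trettel** [DLST], building on [S, DS, L], recently found a universal triangulation with 8 vertices. This is optimal by [S]. They inflate two families of tori folded into a plane, and correct the metric by the implicit function theorem. For each family, the verification involves 70 determinants, 138 edge–triangle pairs and a Jacobian. It is certified in Mathematica.

### What is new

We give a short direct proof of the following statement.

**Theorem.** *The 6-regular triangulation $\mathcal T$ defined in Section 2, with 120 vertices and 240 triangles, is universal.*

This implies both parts of the Lazarus–Tallerie theorem. Indeed $240\le270$, and splitting a triangle into three preserves universality, so 1097 such splittings give exactly 2434 triangles. The contribution is the simplicity of the proof: we do not recover the optimal vertex count of [DLST].

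Our torus is a cycle of ten twisted dodecagonal prisms around a common vertical axis. One of them, shaped like an hourglass, is the inner wall. The other nine are stacked to form the outer wall. That wall is straight except in a thin zone opposite the waist of the hourglass, where it has room to twist. Three choices are made in turn:

1. The twist in the thin zone sets the real part of the modulus.
2. The diagonals in the straight part keep the triangulation the same for all twists.
3. A vertical stretch sets the imaginary part of the modulus.

No distinction is needed between long, short and rectangular tori, and there is no overlay or perturbation argument.

The building block is not new. It is the "gasket" of [Z, LT] and the "ploid" of [ALM], and gaskets are stacked in [LT] to rotate a cross-section. Its planar development, the effect of vertical stretching, and the idea of comparing distances to the axis all appear in [T]. We prove everything we use.

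## 2. The triangulation and its metric

Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$, and put
$$
\eta=\frac{\pi}{12}=15^\circ,\qquad \sigma=\sin\eta=\frac{\sqrt6-\sqrt2}{4}\in\Big(\frac14,\frac13\Big),\qquad e(x)=\exp(i\eta x).
$$
The function $e$ has period 24.

Triangulate the plane using the vertices $(m,j)\in\mathbb Z^2$ with $m\equiv j \pmod 2$ and the triangles
$$
\{(m-1,j),\ (m+1,j),\ (m,j\pm1)\},\qquad m\not\equiv j\pmod 2. \tag{1}
$$
Let $\mathcal T$ be the quotient by the group generated by the translations $(24,0)$ and $(-6,10)$. Every nonzero element of this group moves each vertex at least ten edges away, so $\mathcal T$ is a simplicial complex.

The image in $\mathcal T$ of the line $\mathbb R\times\{j\}$ is *ring $j$*, a cycle with 12 vertices. The image of the strip $\mathbb R\times[j-1,j]$ is *band $j$*, an annulus with 24 triangles. There are ten rings and ten bands, and ring 10 is ring 0.

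Choose real *twists* $t_1,\dots,t_{10}$ and *heights* $z_0,\dots,z_9$, extended to all integer indices with period 10. We always require that $z_j\ne z_{j-1}$ for all $j$ and that
$$
t_1+\dots+t_{10}\in 6+24\mathbb Z. \tag{2}
$$
Define $\theta_j$ by $\theta_0=0$ and $\theta_j-\theta_{j-1}=t_j$, and set
$$
P(m,j)=\big(e(m+\theta_j),\ z_j\big).
$$
By (2), $P$ is invariant under both translations. Extending it affinely over the triangles gives a map $P:\mathcal T\to\mathbb R^3$. It sends each ring bijectively onto the boundary of a horizontal regular dodecagon.

**Lemma 1.** *The image of each triangle is nondegenerate. With the metric induced by $P$, the torus $\mathcal T$ is isometric to the quotient of $\mathbb C$ by the lattice generated by $24\sigma$ and $\sigma X+iY$, where*
$$
X=\sum_{j=1}^{10}f(t_j),\qquad f(t)=\frac{\sin\eta t}{\sigma}-t,
$$
$$
Y=\sum_{j=1}^{10}d_j,\qquad d_j=\sqrt{(z_j-z_{j-1})^2+(\cos\eta t_j-\cos\eta)^2}.
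$$

*Proof.* Consider the triangle (1). It lies in band $k$, where $k=j+1$ for the upper sign and $k=j$ for the lower sign. Rotate its image about the vertical axis by the angle $-\eta(m+\theta_j)$. In real coordinates, the vertices become
$$
(\cos\eta,\,-\sigma,\,z_j),\qquad(\cos\eta,\,\sigma,\,z_j),\qquad(\cos\eta t_k,\,\pm\sin\eta t_k,\,z_{j\pm1}).
$$
So the base has length $2\sigma$ and the altitude is $d_k>0$. The foot of the altitude is at signed distance $\pm\sin\eta t_k$ from the midpoint of the base.

Define $\zeta_j\in\mathbb C$ by $\zeta_0=0$ and $\zeta_j-\zeta_{j-1}=\sin\eta t_j+id_j$, and put $Q(m,j)=\sigma m+\zeta_j$. Then $Q$ extends to a homeomorphism $\mathbb R^2\to\mathbb C$ that is affine on each strip $\mathbb R\times[j-1,j]$. By the previous paragraph, each triangle has congruent images under $P$ and $Q$, with vertices corresponding. Hence $P$ and $Q$ induce the same metric.

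Finally, $Q$ turns the translations $(24,0)$ and $(-6,10)$ into the translations by $24\sigma$ and by
$$
\zeta_{10}-6\sigma=\sigma X+iY+\sigma(t_1+\dots+t_{10}-6).
$$
By (2), the last term is an integer multiple of $24\sigma$. ∎

## 3. Embeddedness

**Lemma 2.** *If $|t_j|\le9$, then $P$ is injective on band $j$.*

*Proof.* Rotate about the vertical axis by $-\eta\theta_{j-1}$. Let $\Delta_m$ be the triangle of the band whose vertices have first coordinates $m-1,m,m+1$. A point of $\Delta_m$ has image
$$
\big((1-\lambda)p+\lambda\, e(t_j)\,q,\ \ (1-\lambda)z_{j-1}+\lambda z_j\big),\qquad 0\le\lambda\le1.
$$
Here $p$ is a convex combination of the points $e(k)$ with $|k-m|\le1$ and $k\equiv j-1 \pmod 2$, and $q$ is such a combination with $k\equiv j\pmod 2$. Each of $p$ and $q$ lies on the boundary of a fixed regular dodecagon, and so determines its own weights. Hence $(\lambda,p,q)$ determines the point of the band.

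Suppose that a point of $\Delta_m$ and a point of $\Delta_{m'}$ have the same image. Since $P$ is injective on each triangle, we may assume $0<m'-m<24$. The heights agree, so the two points have data $(\lambda,p,q)$ and $(\lambda,p',q')$ with the same $\lambda$. Since $P$ is injective on each ring, we may assume $0<\lambda<1$. We then have
$$
(1-\lambda)(p'-p)=-\lambda\, e(t_j)\,(q'-q). \tag{3}
$$

Both $p'-p$ and $q'-q$ are convex combinations of chords
$$
e(k')-e(k)=2\sin\frac{\eta(k'-k)}2\cdot i\,e\Big(\frac{k+k'}2\Big),
$$
where $|k-m|\le1$, $|k'-m'|\le1$ and $k'-k$ is even. These conditions force $0\le k'-k\le24$, so the sine is nonnegative. Also, $(k+k')/2$ is within 1 of $(m+m')/2$. Therefore $p'-p$ and $q'-q$ both lie in the convex cone of opening $30^\circ$ centred on the direction $i\,e\big(\frac{m+m'}2\big)$.

Multiplication by $-e(t_j)$ is a rotation by an angle between $45^\circ$ and $315^\circ$. The cone meets its rotated copy only at 0, so both sides of (3) vanish. Thus $p=p'$ and $q=q'$, and the two points coincide. ∎

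**Lemma 3.** *Suppose that the twists satisfy (2) and*
$$
t_1,t_2,t_3,t_7,t_8,t_9\in\{-1,1\},\qquad |t_4|,|t_5|,|t_6|<7,\qquad t_{10}\in\{-9,9\}.
$$
*Then there are heights for which $P$ is injective.*

*Proof.* Let $\mu=\max(1,|t_4|,|t_5|,|t_6|)$ and $\rho=\cos\frac{\eta(\mu+1)}2$. Since $\mu<7$, we have $\rho>\cos60^\circ=\frac12$. Choose any heights with
$$
-1=z_0<z_1<\dots<z_9=1,\qquad |z_3|,\,|z_6|<\rho-\tfrac12.
$$
By Lemma 2, $P$ is injective on each band. Bands $1,\dots,9$ occupy consecutive horizontal slabs, and meet the bounding planes only in their rings. So $P$ is injective on their union, the *outer wall*. Band 10 returns from ring 9, at height 1, to ring 0, at height $-1$. It remains to show that a point $(w,z)$ in the image of band 10 with $|z|<1$ is not on the outer wall.

The vertices of ring $j$ project to the set $e(\theta_j+j+2\mathbb Z)$. So rings $j-1$ and $j$ have the same projection whenever $t_j$ is an odd integer. Hence rings $6,7,8,9,0,1,2,3$ all project to the boundary of one solid regular dodecagon $D$. We claim that
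$$
w\in\operatorname{int}D\qquad\text{and}\qquad |w|\le\tfrac12+|z|. \tag{4}
$$

For fixed $z$ both conditions are convex in $w$. It therefore suffices to check them on the edges joining ring 9 to ring 10. On such an edge,
$$
w=\frac{u+v}2+z\,\frac{u-v}2,
$$
where $u,v$ are vertices of $D$ separated by the angle $(9\pm1)\eta$, that is, by $120^\circ$ or $150^\circ$. So $w$ is an interior point of a diagonal of $D$. Moreover $|u+v|\le1$ and $|u-v|\le2$. This proves (4).

In a band of twist $\pm1$, the apex of each triangle is vertically above or below an endpoint of its base. So bands $1,2,3,7,8,9$ map into $\partial D\times\mathbb R$. By the first part of (4), they miss $(w,z)$.

In bands $4,5,6$, the three vertices of each triangle project into an arc of the unit circle of angle $\eta(\mu+1)$. These projections have scalar product at least $\rho$ with the midpoint of the arc, so the whole triangle is at distance at least $\rho$ from the axis. At every height $z$ of these bands, $\rho>\frac12+|z|$. By the second part of (4), these bands also miss $(w,z)$. ∎

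## 4. Proof of the theorem

Take any lattice, and rotate and scale it so that a shortest nonzero vector is 1. It then has a basis $1,\tau$ with $\operatorname{Im}\tau>0$, $|\operatorname{Re}\tau|\le\frac12$ and $|\tau|\ge1$. Realizations can be scaled, and mirror-image lattices give isometric tori. By Lemma 1, it therefore suffices to prove the following.

> Given $0\le\alpha\le\frac12$ and $\beta\ge\frac{\sqrt3}2$, there are twists and heights for which $P$ is injective, $X=24\alpha$ or $X=-24\alpha$, and $Y=24\sigma\beta$.

**Step 1: the real part.** The function $f$ is odd. Since $\sin105^\circ/\sin15^\circ=2+\sqrt3$ and $\sin135^\circ/\sin15^\circ=1+\sqrt3$, we have
$$
f(1)=0,\qquad f(7)=\sqrt3-5,\qquad f(9)=\sqrt3-8.
$$
For real $t$, let $b(t)$ be the number in $[-1,1)$ for which $2t+b(t)$ is an odd integer. The only discontinuities of $b$ are jumps between $-1$ and $1$, and $f$ vanishes at both of these values. So
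$$
s(t)=2f(t)+f(b(t))+f(-9)
$$
is continuous. As $b(\pm7)=-1$ and $\sqrt3<2$,
$$
s(7)=\sqrt3-2<0,\qquad s(-7)=18-3\sqrt3>12.
$$
Since $0\le24\alpha\le12$, there is a $t\in(-7,7)$ with $s(t)=24\alpha$.

**Step 2: closing up.** The number $c=2t+b(t)-9$ is an even integer. Choose $\delta\in\{-1,1\}$ so that $\delta c$ is congruent modulo 24 to some $r\in\{0,2,\dots,12\}$, and put
$$
(t_4,\,t_5,\,t_6,\,t_{10})=\delta\cdot\big(t,\ t,\ b(t),\ -9\big).
$$
The number $6-r$ is an even integer in $[-6,6]$, so we can choose the other six twists in $\{-1,1\}$ with sum $6-r$. Then (2) holds. These six twists contribute nothing to $X$, so
$$
X=\delta\, s(t)=\pm24\alpha.
$$
By Lemma 3, there are heights $z_j$ for which $P$ is injective.

**Step 3: the imaginary part.** Replace every $z_j$ by $hz_j$, where $h>0$. This composes $P$ with an invertible linear map, so $P$ remains injective. It does not change $X$. The quantity $Y=Y(h)$ is continuous in $h$ and tends to infinity with $h$. At the other end,
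$$
\lim_{h\to0}Y(h)=\sum_{j=1}^{10}|\cos\eta t_j-\cos\eta|.
$$
The six terms with $t_j=\pm1$ from Step 2 vanish. The others are bounded as follows.

* For $j=4,5$ we have $\cos\eta t_j>\cos105^\circ=-\sigma$, so each term is less than $1+\sigma<\frac43$.
* For $j=6$ the term is at most $1-\cos\eta<\frac13$.
* For $j=10$ the term is at most 2.

Since $\sigma>\frac14$, it follows that
$$
\lim_{h\to0}Y(h)<5<3\sqrt3<24\sigma\beta.
$$
Hence $Y(h)=24\sigma\beta$ for some $h>0$. This proves the theorem. ∎

## 5. Two remarks

1. Bands 1–3 together form the lateral surface of a right dodecagonal prism, and so do bands 7–9. If the triangulation may depend on the torus, each of these two prisms needs only 24 triangles instead of 72. The same surfaces then have 144 triangles.

2. One may prefer to distinguish the two orientations of a flat torus, orienting embedded surfaces by their outward normal. Both orientations are realized on $\mathcal T$, because composing $P$ with a reflection of $\mathbb R^3$ exchanges them. Mirror images are handled in the same way in [LT].
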